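# The Fundamental Group of the Complement of a Veronese Branch Curve, Computed from a Square Grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the following theorem of Teicher.

**Theorem.** *For a generic projection to $\mathbb{CP}^2$ of the Veronese surface of order $p\ge3$, with branch curve $S$, the group $\pi_1(\mathbb{CP}^2-S)$ has a solvable normal subgroup with quotient the symmetric group $S_{p^2}$.*

The subgroup is nilpotent of class at most 2, and we determine all the quotients of Teicher's normal series for every $p\geq 3$. The proof uses neither a degeneration of the surface nor a braid monodromy factorization.

## Introduction

The first complements of branch curves to be understood were those of surfaces in $\mathbb{CP}^3$. Zariski [Z] found the group $\mathbb Z_2*\mathbb Z_3$ for a cubic, and Moishezon [Mo] found the braid group modulo its center in any degree. These groups contain nonabelian free groups, and so does the group of the Veronese surface of order 2 (see [Te]). From order 3 on, the Veronese surfaces behave differently.

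**Theorem** ([Te]). *For a generic projection to $\mathbb{CP}^2$ of the Veronese surface of order $p\ge3$, with branch curve $S$, the group $\pi_1(\mathbb{CP}^2-S)$ has a solvable normal subgroup with quotient the symmetric group $S_{p^2}$.*

The published proof treats $p=3$. It degenerates the surface to nine planes [MT1], computes the braid monodromy [MT2], analyzes the resulting presentation in 120 pages [MT3], extracts a normal series [MT4], and passes to the projective complement [Te]. For general $p$ the answer is stated in [Te, §6], and also in [ADKY, Theorem 4.2], where it is attributed to unpublished calculations of Moishezon. We know of no earlier proof by another method.

None of these computations is used here. We let the projection vary, and show that $\pi_1(\mathbb C^2-S)$ maps with central kernel to the fundamental group $\Pi$ of a space of projections. This space contains the maps $(x,y)\mapsto(P(x),Q(y))$, whose fibers are square grids. The edges of a grid give generators of $\Pi$, and one square gives the relation that makes $\Pi$ small.

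Several ideas come from earlier work. Studying a plane curve through a larger discriminant goes back to Zariski and to Dolgachev and Libgober [DL]. Shimada [Sh2] proposed to do this for branch curves, using the Grassmannian of pencils, and Proposition 3.2 is a variant of the monodromy arguments of [Sh1], [Sh2]. The relation coming from a square is a form of the one defining Moishezon's quotient $\tilde B_n$ of the braid group. Our homomorphism $\rho$ is a version of that of Auroux, Donaldson, Katzarkov and Yotov [ADKY, Theorem 1.5]. They also singled out the commutation property in Claim 5.1; for $\tilde B_n$ it is their Lemma 3.3, obtained also by Robb. The quadratic form in Claim 6.4 is modeled on those of Serre [Se] and of Esnault, Kahn and Viehweg [EKV].

In §1 we list the general theorems that we quote. We introduce $\Pi$ in §2, compare it with $\pi_1(\mathbb C^2-S)$ in §3, and study the grid in §4. The Theorem is proved in §5, and the normal series is computed in §6.

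## §1. The classical theorems

We write $[a,b]=aba^{-1}b^{-1}$. The commutator subgroup of a group $H$ is $H'$.

**1.1 Definition.** *Meridian.*

Let $Z$ be a proper closed analytic subset of a connected complex manifold $Y$. A meridian of $Z$ is a loop which follows a path to a smooth point of a component of codimension 1, circles it once positively, and returns. The meridians of one component form a conjugacy class. The map $\pi_1(Y-Z)\to\pi_1(Y)$ is onto, and the meridians generate its kernel.

**1.2 Theorem** (Zariski, van Kampen; see [Z], [D, Ch. 4]).

1. *If a line $\ell$ is transversal to a reduced curve $C\subset\mathbb{CP}^2$, then $\pi_1(\ell-C)\to\pi_1(\mathbb{CP}^2-C)$ is onto.*
2. *If $C$ is transversal to the line at infinity $L_\infty$, then a meridian $\delta$ of $L_\infty$ is central in $\pi_1(\mathbb C^2-C)$, and $\pi_1(\mathbb{CP}^2-C)=\pi_1(\mathbb C^2-C)/\langle\delta\rangle$.*
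3. *Given $n\ge 3$ linear forms on a complex vector space, any three of them independent, their winding numbers identify the fundamental group of the complement of their kernels with $\mathbb Z^n$.*

For the centrality in (2), note that near $L_\infty$ the complement is the product of $L_\infty-C$ and a punctured disc, and apply (1) to a general line near $L_\infty$. For (3), a general plane section is a nodal union of lines.

**1.3 Theorem** (Nori [N, Lemma 1.5]). *A dominant morphism $X\to Y$ of smooth connected varieties is a fiber bundle over a dense Zariski open set. Suppose that its general fiber $F$ is connected, and that outside codimension 2 in $Y$ every fiber contains a point where the morphism is smooth. Then $\pi_1(F)\to\pi_1(X)\to\pi_1(Y)\to1$ is exact.*

**1.4 Theorem** (Versal deformations [GLS, §II.1]). *Let $\varphi=(\varphi_1,\varphi_2)$ be a germ on $\mathbb C^2$ with an isolated zero, and let*
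$$T^1=\mathcal O^2\big/\big((\varphi_1,\varphi_2)\mathcal O^2+\mathcal O\,\partial_x\varphi+\mathcal O\,\partial_y\varphi\big).$$
*Adding to $\varphi$ the linear combinations of a basis of $T^1$ gives a versal deformation of its zero scheme. That is, every deformation is induced from this one by a map of parameter spaces, which may be taken to extend any such map given on a submanifold. The derivative of the map sends a variation of $\varphi$ to its class in $T^1$.*

**1.5 Notation.** Fix $p\ge3$ and put $n=p^2$, $d=3p(p-1)$. Let $V$ be the space of forms of degree $p$ in $x,y,z$. Let $B\subset V^3$ be the complement of the irreducible resultant hypersurface $\mathrm{Res}=0$. The projections of the Veronese surface are the maps $f=(f_1:f_2:f_3)$ of $\mathbb{CP}^2$ to itself given by the points of $B$. They have degree $n$.

The ramification divisor $R$ is defined by the Jacobian $J=\det\partial(f_1,f_2,f_3)/\partial(x,y,z)$, of degree $3p-3$. The branch divisor $S_f=f_*R$ has degree $d$. The multiplicity of a component of $S_f$ is $n$ minus the number of points in a general fiber over it.

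For generic $f$, the curve $S=S_f$ is reduced and irreducible, with normalization $R$, and has only nodes and cusps [CF]. Over a smooth point of $S$ there is one fold, over a node there are two folds, and over a cusp there is one point of multiplicity 3. Euler characteristics give $3(p-1)(4p-5)$ cusps, and the genus formula then gives $\frac32(p-1)(p-2)(3p^2+3p-8)$ nodes. We need only that *both nodes and cusps occur*.

Use $(f_1/f_3,f_2/f_3)$ as affine coordinates on the target, and put
$$G=\pi_1(\mathbb C^2-S,0),\qquad \overline G=\pi_1(\mathbb{CP}^2-S,0)=G/\langle\delta\rangle .$$
The meridians of $S$ generate $G$. The monodromy $\psi:G\to S_n$ is transitive and sends them to transpositions, so it is onto. The linking number with $S$ gives $\deg:G\to\mathbb Z$, equal to $1$ on meridians and to $-d$ on $\delta$. Put $H=\ker\psi$ and $H_0=H\cap\ker\deg$. A bar denotes the image in $\overline G$.

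## §2. Introducing $\Pi$, the group of the space of projections

In this section we define $\Pi$, an abelian normal subgroup of it, and a homomorphism from it to a wreath product.

**2.1 Definition.** *$\Delta$, $M$, $\Pi$, $\iota$.*

Let $\Delta\subset V^2$ be the hypersurface of pairs $(f_1,f_2)$ having a nontransversal common zero. It is irreducible, since the pairs for which this happens at a given point form an irreducible set. Put
$$U=V^2-\Delta,\qquad M=B\cap(U\times V)=\{f\in B: 0\notin S_f\},\qquad \Pi=\pi_1(M).$$
The group $\Pi$ permutes the $n$ common zeros of $f_1,f_2$, which we number $1,\dots,n$.

For $q=(s,t)\in\mathbb C^2$ write $f-q=(f_1-sf_3,\,f_2-tf_3,\,f_3)$. The map $q\mapsto f-q$ induces
$$\iota:G\to\Pi .$$
At a fold, the parameter of the versal deformation of the double point is a local coordinate on the target. So the plane $\{f-q\}$ is transversal to $\Delta$ there, and $\iota$ sends meridians of $S$ to meridians of $\Delta$.

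From now on an unqualified *meridian* is a meridian of $S$ in $G$, or of $\Delta$ in $\Pi$. Two meridians are *disjoint* if their transpositions are disjoint.

**2.2 Definition.** *$\eta_1,\dots,\eta_n$.*

A fiber of $M\to U$ is the complement in $V$ of $n$ hyperplanes, one for each zero. Any three points impose independent conditions on $V$. By 1.2(3), the fundamental group of the fiber is $\mathbb Z^n$, with a basis indexed by the zeros. Let $\eta_1,\dots,\eta_n$ be the images of this basis in $\Pi$.

A loop in one fiber can be moved to nearby fibers without changing its winding numbers. Hence
$$\pi\eta_i\pi^{-1}=\eta_{\pi(i)}\qquad(\pi\in\Pi).$$
On a fiber, $\mathrm{Res}$ is the product of the $n$ linear forms. Thus the $\eta_i$ are exactly the meridians of $\mathrm{Res}=0$, and they generate the kernel of $\Pi\to\pi_1(U)$.

**2.3 Definition.** *$\Gamma$, $\rho$.*

Let $E$ be the quotient of $(\mathbb C^3-0)\times\mathbb C^*\times\mathbb C^*$ by $\mathbb C^*$, acting with weights $1,\,3p-3,\,p$. It is a $(\mathbb C^*)^2$-bundle over $\mathbb{CP}^2$, and
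$$\Gamma:=\pi_1(E)=(\mathbb Zr\oplus\mathbb Zh)\big/\big\langle(3p-3)r+ph\big\rangle\simeq\mathbb Z\oplus\mathbb Z_{\gcd(3,p)} .$$
The elements $r$ and $r+h$ have infinite order.

By Euler's identity, at a common zero $[v]$ of $f_1,f_2$ the value $J(v)$ is, up to a nonzero constant, $f_3(v)$ times the affine Jacobian of $(f_1,f_2)$. So for $f\in M$ each zero gives a point $[v,J(v),f_3(v)]\in E$. Join these $n$ points to a base point of $E$. Following them along loops defines a homomorphism
$$\rho:\Pi\to\Gamma^n\rtimes S_n .$$
We also write $\rho$ for $\rho\iota$. We write $\gamma e_i\in\Gamma^n$ for the vector with $\gamma$ in place $i$ and $0$ elsewhere. If $g$ fixes $i$, then $\rho_i(g)\in\Gamma$ denotes the class of the loop traced by the $i$-th point.

**2.4 Claim.** *Let $a$ be a meridian with transposition $(i\,j)$. Then $\rho_k(a)=0$ for $k\ne i,j$, and*
$$\rho(a^2)=r(e_i+e_j),\qquad\rho(\eta_i)=(r+h)e_i,\qquad\rho(\delta)=h(e_1+\dots+e_n).$$

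*Proof.* Along $a^2$ the two colliding zeros each circle $J=0$ once, and the others hardly move. Along $\eta_i$ the zeros are fixed, and both $f_3$ and $J$ wind once at the $i$-th zero only. Along $\delta$ every zero circles $f_3=0$ once, near a point where $J\neq0$. ∎

## §3. General results relating $G$ to $\Pi$

We prove two results. The first says that $\iota$ loses only central elements. The second describes the elements of $G$ on which two coordinates of $\rho$ vanish.

**3.1 Lemma.** *Outside a closed subset of codimension at least 2 in $B$, the divisor $S_f+L_\infty$ is reduced.*

*Proof.* If $L_\infty\subset S_f$, then $f_3$ has a multiple factor, which is a condition of codimension at least 2.

The set where $S_f$ is not reduced is closed, contains no generic $f$, and is invariant under the group $GL_3$ acting on the target. Suppose it has a component $B_1$ of codimension 1. Then $B_1$ is also invariant. Let $\Sigma\subset B$ be the set where $f^{-1}(0)$ has at most $n-2$ points. Every $f\in B_1$ has a whole curve of such fibers, so by invariance $\Sigma\cap B_1$ has codimension at most 1 in $B_1$, and at most 2 in $B$.

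Now $\Sigma$ is the union of the closures of two irreducible sets, each of codimension at least 2.

* In the first, $(f_1,f_2)$ has two nontransversal zeros. As $p\geq3$, the 1-jets of a form at two points are independent. So each member of the 4-dimensional family of pairs of points imposes an irreducible condition of codimension 6.
* In the second, $f_1,f_2$ vanish on a subscheme of length 3 supported at one point. These subschemes form an irreducible 4-dimensional family, and each imposes 6 independent linear conditions.

Hence $B_1$ contains one of the two sets. But a generic branch curve has both nodes and cusps, so each set contains a $GL_3$-translate of a generic $f$. This is a contradiction. ∎

**3.2 Proposition.** *The kernel of $\iota$ is central in $G$. For each $\pi\in\Pi$ there is an automorphism $\theta$ of $G$, preserving the set of meridians, with $\iota(\theta g)=\pi\,\iota(g)\,\pi^{-1}$. In particular, every meridian in $\Pi$ is the image of a meridian in $G$.*

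*Proof.* By 1.3 the spaces $\mathbb C^2-S_f$ form a fiber bundle over a dense Zariski open set $B^\circ$ of generic projections. We may take $B^\circ$ invariant under the translations $f\mapsto f-q$. Over $M^\circ=M\cap B^\circ$ the bundle has the section $0$, so $\pi_1(M^\circ)$ acts on $G$.

Let $f\in M$ be such that $S_f+L_\infty$ is reduced. Choose a line $\ell$ through $0$ transversal to this curve, and small discs in $\ell$ around the points of intersection. For all $f'\in M^\circ$ near $f$, the same loops in $\ell$ around these discs generate $\pi_1(\mathbb C^2-S_{f'})$, by 1.2(1). So transport near $f$ preserves meridians, and loops of $M^\circ$ near $f$ act trivially. By 3.1 this applies at the general point of every divisor in $M-M^\circ$. By 1.1 the action factors through $\Pi$.

The map $(f,q)\mapsto f-q$ sends the total space of the bundle to $M$, is the identity on the section, and induces $\iota$ on the fiber. This gives the formula for $\theta$.

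Finally, let $g\in G$ be represented by a loop $q(\tau)$. Over the loop $f-q(\tau)$ the bundle is trivialized by translation, and in this trivialization the section traces $q(\tau)$. So $\iota(g)$ acts as conjugation by $g$. If $\iota(g)=1$, then $g$ is central. ∎

**3.3 Proposition.** *Suppose that $g\in G$ fixes two indices $i\neq j$, and that $\rho_i(g)=\rho_j(g)=0$. Then $g$ lies in the subgroup generated by the center of $G$ and the meridians fixing $i$ and $j$.*

*Proof.* Say $\{i,j\}=\{1,2\}$. Let $Y$ be the space of triples $(f,u_1,u_2)$, where $f\in V^3$ and $u_1\ne u_2$ are common zeros of $f_1,f_2$ at which $J\ne0$. Nothing is required of the other zeros. The open part $Y^\circ$ where $f\in M$ is the covering of $M$ corresponding to the subgroup of $\Pi$ fixing $1$ and $2$.

As in 2.3, $Y$ maps to the set of pairs in $E\times E$ lying over distinct points of $\mathbb{CP}^2$. The complement of this set has complex codimension 2. Since 1-jets at two points are independent, the map is a fiber bundle, whose fiber is an affine bundle over $SL_2\times SL_2$. Hence $\pi_1(Y)=\Gamma^2$, and $\pi_1(Y^\circ)\to\pi_1(Y)$ is the map $(\rho_1,\rho_2)$. By 1.1, $\iota(g)$ is a product of small loops near points $(f,u_1,u_2)$ of $Y$, joined to the base point in $Y^\circ$.

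On a small ball around such an $f$ in $V^3$, the points $u_1,u_2$ persist as simple zeros with $J\ne0$. So all loops of $M$ in the ball fix $1,2$ and have $\rho_1=\rho_2=0$. By 1.1, applied to the ball, they are generated by the meridians of $\Delta$ and of $\mathrm{Res}=0$ in the ball. The latter are among $\eta_3,\dots,\eta_n$, by 2.4.

Let $D\subset\Pi$ be generated by the meridians fixing $1,2$. We have shown that $\iota(g)\in\langle D,\eta_3,\dots,\eta_n\rangle$. The $\eta_k$ normalize $D$. If $k,l\geq3$ and $c$ is a meridian with transposition $(k\,l)$, then $\eta_k\eta_l^{-1}=[\eta_k,c]\in D$. So $\iota(g)\in D\eta_3^m$, where $m$ is the winding number of $\mathrm{Res}$ along $\iota(g)$. Since $\mathrm{Res}(f-q)$ does not depend on $q$, we have $m=0$. Now apply 3.2. ∎

## §4. Results on $\Pi$ from a square grid

The purpose of this section is Proposition 4.6, which says that $\Pi$ has only one pair of disjoint meridians up to conjugation.

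Put $z=1$. We consider the projections $(P(x),Q(y),1)$ with $P,Q$ monic of degree $p$. Those for which $P$ and $Q$ have simple roots form a subspace $\mathcal P\subset M$, with $\pi_1(\mathcal P)$ the product $B_p\times B_p$ of two braid groups. As base point we use the contractible chamber $\mathcal C\subset\mathcal P$ where the roots $x_1<\dots<x_p$ and $y_1<\dots<y_p$ are real. The zeros $(x_i,y_j)$ are the vertices of a grid, whose *edges* join horizontal or vertical neighbors.

The *local group* at a point $w\in B$ is the fundamental group of the part of $M$ in a small ball around $w$.

**4.1 Lemma.** *Let $w=(P,Q,1)$, where $\gcd(P,P')$ and $\gcd(Q,Q')$ have degree at most 2. The local group at $w$ is the direct product, over the multiple zeros of $(P,Q)$, of the fundamental groups of the discriminant complements of their versal deformations.*

*Proof.* The sum of the spaces $T^1$ over all zeros is
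$$\mathbb C[x,y]/(P,P',Q)\ \oplus\ \mathbb C[x,y]/(P,Q,Q').$$
The first summand is spanned by the $x^iy^j$ with $i\le1$ and $j\le p-1$, and these lie in $V$. The second is symmetric. By 1.4, the map from a neighborhood of $w$ to the product of the versal parameter spaces is a submersion. ∎

**4.2 Definition.** *The meridian of an edge.*

At a general point of the wall $x_i=x_{i+1}$ of $\mathcal C$, the $p$ horizontal edges between columns $i$ and $i+1$ shrink to double points. By 4.1 the local group is $\mathbb Z^p$, with a basis of meridians indexed by these edges. The walls $y_j=y_{j+1}$ do the same for the vertical edges. In this way every edge defines a meridian in $\Pi$, which we denote by the same letter.

The standard generator $X_i$ of the first factor of $B_p\times B_p$ circles the wall $x_i=x_{i+1}$. So it maps to the product of the $p$ edges of that wall. The same holds for the second factor.

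**4.3 Claim.**

1. *Edges without a common vertex commute.*
2. *Edges $a,b$ with one common vertex satisfy $aba=bab$.*
3. *If a square has horizontal sides $a,c$ and vertical sides $b,b'$, then conjugation by $ac$ interchanges $b$ and $b'$.*

*Proof.* Edges of the same wall commute by 4.2. For edges of different walls, apply 4.1 at a general point of the face of $\mathcal C$ where the two walls meet. Each edge lies in the factor belonging to the point to which it shrinks. Edges without a common vertex shrink to different points, which proves (1).

Two collinear edges with a common vertex shrink to a zero with versal deformation $(x^3+sx+t,\,y)$. They are the standard generators of its group $B_3$.

Two perpendicular edges with a common vertex are sides of a square, which shrinks to a zero with versal deformation
$$(x^2-s+\alpha y,\ \ y^2-t+\beta x).$$
By 1.4 we may assume that $\mathcal C$ maps in the obvious way to the set $\alpha=\beta=0$, $s,t>0$. The family is weighted homogeneous, so the size of the parameters does not matter. Fix a small $\alpha>0$ and eliminate $y$. The zeros become the roots of
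$$(x^2-s)^2+\alpha^2\beta x-\alpha^2t .$$
This is an arbitrary monic quartic without cubic term, so this slice has group $B_4$. At $\beta=0$, $s=t=1$ the roots are real. In increasing order they are the lower left, upper left, upper right and lower right vertices. Decreasing $t$ to $0$ joins the first two roots and the last two. Decreasing $s$ to $\alpha$ joins the middle two. The roots stay real along these paths, and as $\alpha\to0$ the paths tend to those of 4.2. So the left, upper and right sides are the images of the standard generators of $B_4$. Taking $\alpha<0$ replaces the upper side by the lower one. This proves (2).

For (3), let the square lie between columns $i,i+1$ and rows $j,j+1$. Keep $Q$ near the wall $y_j=y_{j+1}$, and move $P$ along $X_i$. The local group $\mathbb Z^p$ is carried along, and its basis is permuted as the roots of $P$ are. So conjugation by $X_i$ interchanges $b$ and $b'$. By (1), the factors of $X_i$ other than $a$ and $c$ commute with $b$ and $b'$. ∎

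**4.4 Claim.** *The edges and the $\eta_k$ generate $\Pi$.*

*Proof.* By 2.2 it is enough to show that the edges generate $\pi_1(U)$. Consider the parallel lines $\{(f_1-\tau,f_2-\tau):\tau\in\mathbb C\}$ in $V^2$. Let $\ell_0$ be the one through a point $(P,Q)\in\mathcal C$ for which the $2p-2$ critical values of $P$ and $Q$ are distinct. It meets $\Delta$ exactly at these values of $\tau$.

In particular the irreducible hypersurface $\Delta$ is not a union of such lines. So the lines contained in $\Delta$ have codimension at least 2 in the vector space $V^2/\mathbb C(1,1)$. By 1.3, $\pi_1(\ell-\Delta)\to\pi_1(U)$ is onto for a general line $\ell$ of the family.

Take $\ell$ close to $\ell_0$. No point of $\ell\cap\Delta$ comes in from infinity. Indeed, multiplying $x,y$ by $\tau^{1/p}$ and dividing the equations by $\tau$ brings $(f_1-\tau,f_2-\tau)$ close to $(x^p-1,y^p-1)\in U$, uniformly for large $|\tau|$. So all of $\ell\cap\Delta$ is near $\ell_0\cap\Delta$. Hence $\pi_1(U)$ is generated by the local groups at the points of $\ell_0\cap\Delta$, joined to the base point by paths in $\ell_0-\Delta\subset\mathcal P$.

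At each of these points, one of the two polynomials has a single double root and all other roots are simple. Such pairs form two connected families, along which the local groups are locally constant by 4.1. Therefore each of our local groups is conjugate, by an element of $\pi_1(\mathcal P)$, to the group of a wall of $\mathcal C$. By 4.2, the groups of the walls and the image of $\pi_1(\mathcal P)$ lie in the subgroup generated by the edges. ∎

Number the vertices along the path which runs through the rows in alternating directions, and let $\sigma_i$ be the edge from $i$ to $i+1$.

```
7 ----- 8 ----- 9
|       :       :
6 ----- 5 ----- 4
:       :       |
1 ----- 2 ----- 3
```
*Figure 4.1. The path for $p=3$.*

**4.5 Corollary.** *The group $\Pi$ is generated by $\sigma_1,\dots,\sigma_{n-1}$ and the $\eta_k$. The $\sigma_i$ satisfy Artin's relations for $B_n$, and $\sigma_2^2\sigma_4^2$ commutes with $\sigma_3$.*

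*Proof.* The path contains every horizontal edge, and one vertical edge between any two consecutive rows. By 4.3(3) these generate the other edges. Artin's relations are 4.3(1) and 4.3(2). At the first turn of the path, 4.3(3) shows that $(\sigma_{p-1}\sigma_{p+1})^2$ commutes with $\sigma_p$. Conjugation by a power of $\sigma_1\cdots\sigma_{n-1}$ shifts the indices to $2,3,4$. ∎

**4.6 Proposition.** *Every ordered pair of disjoint meridians in $\Pi$ is conjugate to $(\sigma_1,\sigma_4)$.*

*Proof.* Put
$$L=\langle\sigma_1,\sigma_2^2,\eta_1,\eta_2\rangle,\qquad N=\langle\sigma_3,\dots,\sigma_{n-1},\eta_3,\dots,\eta_n\rangle .$$
Then $L$ commutes with $\sigma_4$, and $N$ commutes with $\sigma_1$. The stabilizer of the set $\{1,2\}$ in $B_n$ is generated by $\sigma_1,\sigma_2^2,\sigma_3,\dots,\sigma_{n-1}$, since these generate a subgroup which maps onto $S_2\times S_{n-2}$ and contains the standard generators of the pure braid group. By 4.5 and 2.2, the stabilizer of $\{1,2\}$ in $\Pi$ is therefore generated by $N$ and $L$.

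Each generator of $L$ commutes with each generator of $N$, except for the pair $\sigma_2^2,\sigma_3$. For this pair 4.5 gives
$$\sigma_2^{\pm2}\,\sigma_3\,\sigma_2^{\mp2}=\sigma_4^{\mp2}\,\sigma_3\,\sigma_4^{\pm2}\in N .$$
So $L$ normalizes $N$, and the stabilizer is $NL$.

After conjugation, a given pair of disjoint meridians is $(\sigma_1,\pi\sigma_4\pi^{-1})$. The centralizer of $\sigma_4$ in $B_n$ induces all permutations of the indices other than $4,5$. So we may assume that $\pi$ preserves $\{1,2\}$. Write $\pi=\nu\lambda$ with $\nu\in N$ and $\lambda\in L$. The pair is then $\nu(\sigma_1,\sigma_4)\nu^{-1}$. ∎

## §5. The main result

**5.0 Theorem.** *Let $S$ be the branch curve of a generic projection of the Veronese surface of order $p\ge3$. The kernel $K$ of $\rho:G\to\Gamma^n\rtimes S_n$ is central in $G$. Consequently there is an exact sequence*
$$1\to\overline H\to\pi_1(\mathbb{CP}^2-S)\to S_{p^2}\to1$$
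*in which $\overline H$ is nilpotent of class at most 2, and in particular solvable.*

*Proof.* We need two claims.

**5.1 Claim.** *Disjoint meridians of $G$ commute.*

*Proof of Claim 5.1.* A node of $S$ gives one commuting pair of disjoint meridians. By 4.6 and 3.2, any other pair of disjoint meridians is, up to central factors, the image of this one under an automorphism of $G$. ∎ for Claim 5.1

**5.2 Claim.** *Let $a\in G$ be a meridian and let $g\in G$. If $\rho(g)$ commutes with $\rho(a)$, then $g$ commutes with $a$.*

*Proof of Claim 5.2.* Let $\psi(a)=(i\,j)$. We are free to multiply $g$ by powers of $a$ and of the central element $\delta$. Since $g$ preserves $\{i,j\}$, we may assume that it fixes $i$ and $j$. The hypothesis then gives $\rho_i(g)=\rho_j(g)$. By 2.4, multiplying by powers of $a^2$ and $\delta$ makes this common value $0$. Now $g$ commutes with $a$ by 3.3 and 5.1. ∎ for Claim 5.2

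By 5.2, $K$ commutes with all meridians, so it is central. The group $H/K$ embeds in $\Gamma^n$, so it is abelian. Thus $H$ and $\overline H$ are nilpotent of class at most 2. Since $\delta\in H$, we have $\overline G/\overline H\simeq G/H\simeq S_n$. ∎ for Theorem 5.0

## §6. The normal series for the Veronese surface of order $p$

It remains to identify the quotients. For $p=3$ the following statement is [Te, Theorem 5.0]. For general $p$ it is the result announced in [Te, §6].

**6.0 Theorem.** *For $p\ge3$, the series $1\triangleleft H_0'\triangleleft H_0\triangleleft H\triangleleft G$ and its image in $\overline G$ have the quotients*
$$G/H\simeq\overline G/\overline H\simeq S_{p^2},\qquad H/H_0\simeq\mathbb Z,\qquad\overline H/\overline H_0\simeq\mathbb Z_{3p(p-1)/2},$$
$$H_0/H_0'\simeq\overline H_0/\overline H{}_0'\simeq\begin{cases}(\mathbb Z\oplus\mathbb Z_3)^{p^2-1}&3\mid p,\\ \mathbb Z^{p^2-1}&3\nmid p,\end{cases}\qquad H_0'\simeq\overline H{}_0'\simeq\begin{cases}\mathbb Z_2&p\text{ odd},\\1&p\text{ even}.\end{cases}$$

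*Proof.* We determine the image and the kernel of $\rho$ on $H_0$.

**6.1 Claim.** *We have $K\subset H_0$, and $\rho(H_0)\simeq\Gamma^{n-1}$ is the group of vectors with sum zero.*

*Proof of Claim 6.1.* The sum of the coordinates is a homomorphism $\Gamma^n\rtimes S_n\to\Gamma$. By 2.4 it equals $r$ on meridians, so it equals $\deg(g)\,r$ on $\rho(g)$. Hence $\rho(H_0)$ consists of vectors with sum zero, and $K\subset H_0$ because $r$ has infinite order.

Let $a,b$ be meridians with transpositions $(i\,j)$ and $(i\,k)$, where $k\ne j$. Let $\theta$ be the automorphism which 3.2 attaches to $\eta_i$. The elements $[b^2,a]$ and $\theta(a)a^{-1}$ of $H_0$ have images $r(e_i-e_j)$ and $(r+h)(e_i-e_j)$. Such vectors generate all vectors with sum zero. ∎ for Claim 6.1

**6.2 Claim.** $K=H'$.

*Proof of Claim 6.2.* Clearly $H'\subset K$. Choose meridians $a_i\in G$ with $\iota(a_i)=\sigma_i$. Since all meridians are conjugate, 5.2 shows that a meridian is determined by its image under $\rho$. Artin's relations can be written as equalities of meridians, so the $a_i$ satisfy them.

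We have $G=H\langle a_1,\dots,a_{n-1}\rangle$. Modulo $[H,G]$, every meridian is therefore a word in the $a_i$, and the $a_i^2$ are central and all equal. Killing $a_1^2$ as well leaves $S_n$. So $H/[H,G]$ is generated by $a_1^2$, and $H_0=[H,G]$.

The maps $g\mapsto[g,a_i]$ are homomorphisms $H\to H/H'$, and their images generate $[H,G]/H'$. Thus any $k\in K$ is congruent modulo $H'$ to a product $\prod_{i=1}^{n-1}[g_i,a_i]$ with $g_i\in H$. Applying $\rho$ gives
$$\sum_i\big(\rho_i(g_i)-\rho_{i+1}(g_i)\big)(e_i-e_{i+1})=0 .$$
Every coefficient must vanish. Then $[g_i,a_i]=1$ by 5.2, and $k\in H'$. ∎ for Claim 6.2

**6.3 Claim.** *We have $K=H_0'$. This group has order at most 2, and it is trivial for even $p$.*

*Proof of Claim 6.3.* Write $K$ additively. Since $K$ is central in $G$, the commutator induces an alternating, bilinear, $S_n$-invariant pairing $\omega:\rho(H)\times\rho(H)\to K$.

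By 6.1, the vector $\gamma(e_i-e_j)$ equals $\rho(a'a^{-1})$ for two meridians with transposition $(i\,j)$: take $a'=gag^{-1}$ with $\rho(g)=\gamma(e_i-e_k)$. By 5.2, this vector pairs to zero with every $v$ such that $v_i=v_j$. So there is a bilinear map $\beta:\Gamma\times\Gamma\to K$, independent of $i,j$ by invariance, with
$$\omega\big(\gamma(e_i-e_j),v\big)=\beta(\gamma,v_i-v_j).$$
As $H/H_0$ is cyclic, $K=H'=[H_0,H]$ is generated by the values of $\beta$. The formula $\beta(\gamma,\gamma')=\omega(\gamma(e_1-e_2),\gamma'(e_1-e_3))$ then shows that $K=H_0'$, and that $\beta(\gamma,\gamma')=-\beta(\gamma',\gamma)$.

Let $a$ be a meridian with transposition $(1\,2)$. Take $g$ with $\rho(g)=\gamma(e_1-e_3)$, and put $g'=aga^{-1}$. By 5.2, $gg'$ commutes with $a$. This says that $gg'=g'a^2ga^{-2}$, that is, $[g,g']=[a^2,g]$. In terms of $\beta$,
$$\beta(\gamma,\gamma)=\beta(r,\gamma).$$
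Hence $K$ is generated by $\beta(r,r)$ and $\beta(r,h)=\beta(h,h)$, and both are killed by 2. Pairing the relation $(3p-3)r+ph=0$ with $h$ gives $(4p-3)\beta(r,h)=0$, so $\beta(r,h)=0$. Pairing it with $r$ then gives $(3p-3)\beta(r,r)=0$, so $\beta(r,r)=0$ for even $p$. ∎ for Claim 6.3

**6.4 Claim.** *For odd $p$ the group $H$ is not abelian.*

*Proof of Claim 6.4.* Put $m=(3p-3)/2$. Away from $S$, the rank $n$ vector bundle $f_*\mathcal O(m)$ carries the nondegenerate symmetric form
$$\langle\varphi,\chi\rangle_q=\sum_{f(u)=q}\frac{\varphi\chi}{J}(u).$$
At a fold $(u,w)\mapsto(u^2,w)$, trivialize $\mathcal O(m)$ so that $J=u$. The two sheets contribute the matrix $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$ in the basis $1,u$. So the form extends nondegenerately over the smooth points of $S$, and then over all of $S$ by Hartogs' theorem. Since $\mathbb C^2$ is contractible, over $\mathbb C^2$ we may identify the bundle continuously with $\mathbb C^n$ and its standard form.

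For $q\notin S$, the points of $f^{-1}(q)$ split $\mathbb C^n$ into an orthogonal sum of $n$ lines. The space of such unordered splittings is $\mathrm{Spin}(n,\mathbb C)/W$, where $W$ is the finite group lying over the signed permutation matrices of determinant 1. Since $\mathrm{Spin}(n,\mathbb C)$ is simply connected, we obtain a homomorphism $G\to W$.

A unit vector on the $i$-th line is a square root of $J$ at the $i$-th point. So the square of a meridian with transposition $(i\,j)$ changes the signs of the $i$-th and $j$-th unit vectors and of no others. Its image in $W$ is therefore $\pm\varepsilon_i\varepsilon_j$, where $\varepsilon_1,\dots,\varepsilon_n$ are the standard generators of the Clifford algebra. The elements $\varepsilon_1\varepsilon_2$ and $\varepsilon_2\varepsilon_3$ anticommute. ∎ for Claim 6.4

The four claims give $H_0'$ and $H_0/H_0'\simeq\Gamma^{n-1}$, and $\Gamma$ was computed in 2.3. The sign of $\psi(g)$ is $(-1)^{\deg g}$, so $\deg$ identifies $H/H_0$ with $2\mathbb Z$. Finally, $\delta$ is central, lies in $H$, and has degree $-d\neq0$. Hence $H_0$ maps isomorphically onto $\overline H_0$, and $\overline H/\overline H_0\simeq2\mathbb Z/d\mathbb Z\simeq\mathbb Z_{3p(p-1)/2}$. ∎ for Theorem 6.0
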